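\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}

\title{Multi-Particle Cuts with Massive Propagators:\\
Closed Expressions for Coefficients at All Loop Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find closed algebraic expressions for the reduction coefficients of the
integrals built from the $N$ propagators of an $N$-particle cut (the sunrise or
banana family), for every $N$. The tensor rank, the propagator powers and the
nonzero masses are arbitrary. The first part of the paper converts every such
integral into one-dimensional integrals and introduces a basis whose numerators
are products of disjoint scalar products $\ell_i\cdot\ell_j$. The second part
gives each coefficient as a finite sum, exact in the dimension $D$, with no
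recursion and no linear system to solve. Tadpole coefficients, lightlike cut
momentum and pseudo-thresholds are included. Off threshold, we prove that the
coefficients have no pole at ${\rm Re}\,D>1$.
\end{abstract}

\section{Introduction}

Loop amplitudes are computed by expanding them in master integrals. The cost of
finding the coefficients rises quickly with the tensor rank and the number of
loops, so it is valuable to have formulas into which one only has to substitute.

At one loop, Britto and Feng \cite{BF} derived such formulas from two-particle
cuts with massive propagators, building on the $D$-dimensional unitarity method
of \cite{ABFKM}. They left aside tadpoles and bubbles with $K^2=0$, which have no
such cut. Later work simplified the expressions \cite{BFM} and supplied the
tadpoles \cite{BFtad}. Explicit generating functions are now known for one-loop
coefficients of any rank and any propagator powers \cite{HLSX,LSZ}.

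Beyond one loop, the first case to understand is a cut through $N$ massive lines
with a polynomial numerator. For $N=3$ there are Tarasov's recurrences
\cite{Tar2}, and recurrences for arbitrary rank based on auxiliary vectors
\cite{FL,CFZ}. The most recent of these two papers notes that a closed solution
is difficult, and stops at the recurrences. Symbolic reduction rules can also be
generated family by family \cite{FLLMZ}. For general $N$, the number of master
integrals is known \cite{KK}, and series representations and differential
operators have been studied \cite{Vanhove,BGH,BDmod}. We know of no non-recursive
formula for the coefficients at arbitrary rank, even for $N=3$. Here we give one
for all $N$.

Sections 2 and 3 form the first part of the paper. We express every tensor
integral through radial integrals of Bessel functions, choose a basis, and show
that the reduction is fixed by two local series, one at the origin and one at
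infinity.

Section 4 is the second part. We compute both series and obtain the coefficients,
including the analogs of the two terms left aside in \cite{BF}. We then locate the
possible poles in $D$. Off threshold they are all at rational $D\le1$, so the
reduction introduces no $1/\epsilon$ poles in four dimensions.

Section 5 contains examples and a comparison with other methods. The appendix
shows that, for unit propagator powers and $K^2\neq0$, a coefficient of a radial
integral can be evaluated in time polynomial in the number of loops, although the
basis is exponentially large.

\section{Multi-particle cuts with massive propagators}

\subsection{The integrals and their basis}

Let $N\ge2$, $m_i>0$ and $\ell_1+\dots+\ell_N=K$. For integers $\nu_i\ge1$ and a
polynomial $P$ in the loop momenta, define
\begin{equation}
I^D_\nu[P]=\int\prod_{i=1}^{N-1}\frac{d^D\ell_i}{i\pi^{D/2}}\;
\frac{P}{\prod_{i=1}^N(m_i^2-\ell_i^2-i0)^{\nu_i}} .
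\end{equation}
We write $I[P]$ when all $\nu_i=1$. Above threshold, the discontinuity of $I[P]$
is the integral of $P$ over $N$-particle phase space, up to normalization. A
reduction formula with rational coefficients therefore holds for the cut as well,
with the tadpole terms dropped.

It is useful to treat the cut momentum as one more line. For $K^2\neq0$ put
\begin{equation}
\ell_0=-K,\qquad m_0^2=K^2,\qquad E=\{0,1,\dots,N\},\qquad n=|E|,\qquad
\al=\tfrac D2-1 .
\end{equation}
To each subset $S=\{i_1,\dots,i_{2h}\}\subset E$ of even size we attach the
\emph{pair integral}
\begin{equation}
M_S=I\big[(\ell_{i_1}\!\cdot\ell_{i_2})\cdots
(\ell_{i_{2h-1}}\!\cdot\ell_{i_{2h}})\big],\qquad M_\emptyset=I[1].
\end{equation}
We shall see that $M_S$ does not depend on how $S$ is divided into pairs.

Momentum conservation, $\sum_{i\in E}\ell_i=0$, gives
\begin{equation}
m_i^2M_\emptyset+\sum_{j\ne i}M_{ij}=T_i ,\label{rel}
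\end{equation}
where $T_0=0$ and, for $i\ge1$,
$T_i=I[m_i^2-\ell_i^2]=\prod_{j\ne0,i}\Gamma(-\al)m_j^{2\al}$ is a product of
tadpoles. We use (\ref{rel}) to eliminate $M_{01},\dots,M_{0N}$ and $M_{12}$. With
$\gamma=c_{12}-c_{01}-c_{02}$, any combination of pair integrals becomes
\begin{align}
\sum_Sc_SM_S={}&\Big[c_\emptyset-\sum_{i=1}^Nm_i^2c_{0i}
 +\frac\gamma2\Big(K^2-\sum_{i=1}^Nm_i^2\Big)\Big]M_\emptyset
 +\sum_{1\le i<j}(c_{ij}-c_{0i}-c_{0j}-\gamma)M_{ij}\nonumber\\
&+\sum_{|S|\ge4}c_SM_S+\sum_{i=1}^N\Big(c_{0i}+\frac\gamma2\Big)T_i .
\label{minimal}
\end{align}
The coefficient of $M_{12}$ vanishes. There remain $N$ tadpole products and
$2^N-N-1$ other integrals. The latter is the number of irreducible master
integrals found in \cite{KK} for generic masses and momentum. So once we show
that the $M_S$ span the family, (\ref{minimal}) is an expansion in a minimal basis
at generic kinematics. None of the identities below depends on this count.

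\subsection{Radial integrals and their domain}

We use the position-space representation reviewed in \cite{GKP}. For every integer
$\ka$ define
\begin{equation}
f_i^{(\ka)}(t)=(-1)^\ka\!\int_0^\infty\! da\,a^{-\al-1-\ka}e^{-am_i^2-t/a}
\quad(i\ge1),\qquad
f_0^{(\ka)}(t)=\sum_{p\ge0}\frac{(K^2)^{p+\ka}\,t^p}{p!\,\Gamma(\al+1+\ka+p)} .
\label{fdef}
\end{equation}
On every line,
\begin{equation}
\frac{d}{dt}f_i^{(\ka)}=f_i^{(\ka+1)},\qquad
tf_i^{(\ka+2)}+(\al+\ka+1)f_i^{(\ka+1)}=m_i^2f_i^{(\ka)} .\label{bessel}
\end{equation}
For $i\geq1$ the second identity is integration by parts in $a$, and for $i=0$ it
holds term by term. Since $m_i^2\ne0$, a solution of (\ref{bessel}) is determined
by $f_i=f_i^{(0)}$ and $f_i'$.

Write $(a)_k=\Gamma(a+k)/\Gamma(a)$ for all integers $k$. For non-integer $\al$,
two solutions of (\ref{bessel}) are $u_i^{(\ka)}=U_{i,\ka}$ and
$v_i^{(\ka)}=t^{-\al-\ka}V_{i,\ka}$, where
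\begin{equation}
U_{i,\ka}(t)=\sum_{p\ge0}\frac{(m_i^2)^{p+\ka}\,t^p}{p!\,(1+\al)_{p+\ka}},\qquad
V_{i,\ka}(t)=\sum_{p\ge0}\frac{(m_i^2)^{p}\,t^p}{p!\,(1-\al)_{p-\ka}} .\label{UV}
\end{equation}
Their Wronskian is $u_iv_i'-u_i'v_i=-\al\,t^{-\al-1}$. In terms of them,
$f_0=u_0/\Gamma(\al+1)$ and
\begin{equation}
f_i=\Gamma(\al)\,v_i+\Gamma(-\al)\,m_i^{2\al}\,u_i\qquad(i\ge1).\label{split}
\end{equation}

The \emph{radial integrals} and their \emph{weights} are
\begin{equation}
X(r;\ka)=\int_0^\infty dt\;t^{\al+r}\prod_{i\in E}f_i^{(\ka_i)}(t),\qquad
w=2r-\sum_{i\in E}\ka_i .\label{Xdef}
\end{equation}
We only need those whose integer labels satisfy
\begin{equation}
r\ge0,\qquad \ka_i\le r\quad\text{for all }i\in E.\label{adm}
\end{equation}

We work at real $K^2<(m_1+\dots+m_N)^2$, where the integrand decays exponentially
at large $t$. This range contains all pseudo-thresholds, and the region above
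threshold is reached by analytic continuation. At $t=0$ the integral converges for
$-1<{\rm Re}\,\al+r<0$, since by (\ref{adm}) all the $f_i^{(\ka_i)}$ are then
bounded.

To continue in $\al$, insert (\ref{split}). Let $J$ be the set of lines that take
the solution $v_i$, and put $\ka_J=\sum_{i\in J}\ka_i$. The integrand is a sum over
$J$ of $t^{(1-|J|)\al+r-\ka_J}$ times a power series. For $\al\notin\mathbb Q$, a
term $t^{-1}$ could arise only from $|J|=1$, and (\ref{adm}) excludes it. Hence the
continuation of $X$ is the constant term in the small-$\delta$ expansion of
$\int_\delta^\infty$. We derive our identities for $\al\notin\mathbb Q$. They
extend to all $\al$ as identities of meromorphic functions.

\subsection{Separating the radial integral}

{\bf Tensor integrals:} We introduce auxiliary vectors $R_i$ and Schwinger
parameters $a_i$, following Tarasov \cite{Tar1}. With $b_i=1/a_i$ and
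$b=\sum_ib_i$, Gaussian integration gives
\begin{align}
I^D_\nu\big[e^{2\sum_iR_i\cdot\ell_i}\big]={}&\int\prod_{i=1}^N
\frac{da_i\,a_i^{\nu_i-\al-2}e^{-a_im_i^2}}{\Gamma(\nu_i)}\;b^{-\al-1}\nonumber\\
&\times\exp\frac1b\Big(K^2+2\sum_ib_i\,K\cdot R_i-\sum_{i<j}b_ib_j(R_i-R_j)^2\Big).
\end{align}
Expand in the $R_i$ and use the identity
\begin{equation}
b^{-\al-1-r}e^{K^2/b}=(K^2)^{-r}\int_0^\infty dt\;t^{\al+r}e^{-bt}f_0^{(r)}(t),
\label{laplace}
\end{equation}
which follows by integrating the series term by term. The $a_i$ integrals now
factorize and have the form (\ref{fdef}). For each term, the exchange of
integrations is allowed in the strip $-1<{\rm Re}\,\al+r<0$. We obtain
\begin{equation}
I^D_\nu\big[e^{2\sum_iR_i\cdot\ell_i}\big]=\sum_{h_i,h_{ij}\ge0}\;
\prod_i\frac{(2K\cdot R_i)^{h_i}}{h_i!}
\prod_{i<j}\frac{\big(-(R_i-R_j)^2\big)^{h_{ij}}}{h_{ij}!}\;
\frac{(-1)^{\ka_1+\dots+\ka_N}X(r;\ka)}{(K^2)^r\prod_i\Gamma(\nu_i)},
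\label{tensor}
\end{equation}
where $i,j$ run from $1$ to $N$, $h_{ji}=h_{ij}$, and
\begin{equation}
r=\ka_0=\sum_ih_i+\sum_{i<j}h_{ij},\qquad
\ka_i=1-\nu_i+h_i+\sum_{j\ne i}h_{ij}.\label{labels}
\end{equation}
These labels satisfy (\ref{adm}), and the weight is
$w=\sum_i(\nu_i-1)-\sum_{i<j}h_{ij}$. A numerator of given rank picks out finitely
many terms of (\ref{tensor}). Contracting Lorentz indices only multiplies them by
polynomials in $D$ and the external invariants.

The same steps give the scalar integral in a raised dimension. For $r\geq0$,
$I_\nu^{D+2r}[1]$ equals the last fraction in (\ref{tensor}), with $\ka_0=r$ and
$\ka_i=r+1-\nu_i$.

{\bf Pair integrals:} After Wick rotation, write momentum conservation as a
Fourier integral over $x$, and put $t=x^2/4$. Line $i\ge1$ becomes $f_i(t)$. The
angular average of the plane wave on line $0$ is $\Gamma(\al+1)f_0(t)$. A factor
$\ell_i\cdot\ell_j$ becomes the contraction of the gradients on the two lines,
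\[
\partial_\mu f_i\,\partial_\mu f_j=t\,f_i'f_j' .
\]
This rule also holds for $i=0$, because the angular average commutes with
$x\cdot\partial=2t\,\partial_t$. At fixed Schwinger parameters these are
identities between Gaussian integrals, so they hold for all $D$. Let $e_i=1$ for
$i\in S$ and $e_i=0$ otherwise. Then
\begin{equation}
M_S=X\big(\tfrac12|S|;e\big),\label{MX}
\end{equation}
which does not depend on the pairing and has weight zero.

{\bf Lightlike cut momentum:} If $K^2=0$, take $E=\{1,\dots,N\}$ and $n=N$, and
include the constant factor $1/\Gamma(\al+1)$ in (\ref{Xdef}) in place of line
$0$. Equation (\ref{laplace}) becomes the Gamma integral. Then (\ref{tensor}) holds
with $(K^2)^r$ replaced by $(\al+1)_r$, and the weight is
$w=\sum_i(\nu_i-1)+\sum_ih_i$. Equations (\ref{rel}) and (\ref{MX}) are unchanged.
Sections 3 and 4 apply to both choices of $E$.

\section{Recursion and reduction formulas}

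It remains to reduce $X(r;\ka)$ to the $M_S$.

\subsection{Recursion relation}

For any subset $S\subset E$, even or odd, let $F_S=\prod_{i\in E}f_i^{(e_i)}$. We
treat the $F_S$ as formal symbols and consider series
\[
\xi=\sum_{\rho\in\mathbb Z}\sum_S\xi_{\rho,S}\;t^\rho F_S .
\]
The monomial $t^\rho F_S$ is given weight $2\rho-|S|$, and $\xi_{(k)}$ denotes the
part of $\xi$ of weight $k$. Each weight contains finitely many monomials. Those
of weight zero are $t^{|S|/2}F_S$ with $|S|$ even, which by (\ref{MX}) correspond
to the $M_S$.

Using (\ref{bessel}), we can write
\begin{equation}
t^r\prod_if_i^{(\ka_i)}=\varphi ,
\end{equation}
where $\varphi$ is a finite sum of monomials. Its coefficients are polynomials in
$\al$ and Laurent polynomials in the $m_i^2$. They are polynomials in the $m_i^2$
if all $\ka_i\geq0$.

Define $\nabla$ by $\frac{d}{dt}(t^{\al+1}\xi)=t^\al\,\nabla\xi$. From
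(\ref{bessel}) we find $\nabla=\Lambda+\Theta$, with
\begin{align}
\Lambda\,(t^\rho F_S)&=\Big(\rho-(|S|-1)\frac D2\Big)\,t^\rho F_S,\nonumber\\
\Theta\,(t^\rho F_S)&=\sum_{i\in S}m_i^2\,t^\rho F_{S\setminus i}
 +\sum_{i\notin S}t^{\rho+1}F_{S\cup i}.\label{rec}
\end{align}
Thus $\Lambda$ preserves the weight and $\Theta$ raises it by one. On the monomials
of weight zero, $\Lambda$ takes the values
\begin{equation}
\Lambda_S=\tfrac12\big(|S|-(|S|-1)D\big).
\end{equation}
A recursion of the type (\ref{rec}) was found by Chen and Feng for products of
Hankel functions in de Sitter space \cite{CF}. In our case it cannot simply be
iterated, because $\Lambda$ vanishes on $t^0F_{\{i\}}$ for every $D$. These zeros
are the origin of the tadpole relations (\ref{rel}).

\subsection{Reduction from two local series}

For $J\subset E$, let $\xi[J]$ be the result of substituting $v_i$ for $f_i$ on the
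lines of $J$, and $u_i$ on the other lines. We need two series.

\begin{itemize}
\item The series $\xi^0$ has weights bounded below. For every $J$,
$t^{\al+1}\xi^0[J]$ is the primitive of $t^\al\varphi[J]$ taken term by term, with
no constant added.
\item The series $\xi^\infty$ has weights bounded above, and
$\nabla\xi^\infty-\varphi$ contains only weights $\le0$.
\end{itemize}
Both are constructed in Section 4. Since the Wronskians are nonzero, a series with
weights bounded below is determined by its $2^n$ values $\xi[J]$. Hence
$\nabla\xi^0=\varphi$.

Join the two series into the finite sum
\[
\xi=\sum_{k<0}\xi^0_{(k)}+\sum_{k\ge0}\xi^\infty_{(k)} .
\]
We have $(\nabla\xi)_{(k)}=\Lambda\xi_{(k)}+\Theta\xi_{(k-1)}$. For $k<0$ only
$\xi^0$ enters, and for $k>0$ only $\xi^\infty$ enters. In both cases the result is
$\varphi_{(k)}$. For $k=0$ we use
$\Theta\xi^0_{(-1)}=\varphi_{(0)}-\Lambda\xi^0_{(0)}$. Therefore
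\begin{equation}
\varphi-\nabla\xi=\Lambda\big(\xi^0_{(0)}-\xi^\infty_{(0)}\big).\label{glue}
\end{equation}

\subsection{The boundary term}

Now substitute the functions (\ref{fdef}) in (\ref{glue}), multiply by $t^\al$ and
integrate. The total derivative gives nothing at infinity. At the origin it gives
minus the constant term of $t^{\al+1}\xi$. For $\al\notin\mathbb Q$ only the sets
$J=\{i\}$ can produce a constant term.

By definition, $t^{\al+1}\xi^0[\{i\}]$ has no constant term. The difference
$\xi-\xi^0$ contains only monomials with $\rho\ge|S|/2$. For such a monomial,
\begin{equation}
t^{\al+1+\rho}F_S[\{i\}]=O(t^{1+\rho-e_i}),\label{order}
\end{equation}
and the exponent is positive because $\rho\ge e_i/2$. So the boundary term
vanishes, and we have proved that
\begin{equation}
X(r;\ka)=\sum_{|S|\ {\rm even}}\big(c^0_S-c^\infty_S\big)M_S,\qquad
c_S^0=\Lambda_S\,\xi^0_{|S|/2,S},\qquad
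c_S^\infty=\Lambda_S\,\xi^\infty_{|S|/2,S}.\label{red}
\end{equation}

\section{Formulas for coefficients}

Both series can be written down because the Bessel system is a product over the
lines. To recover a series from its values on solutions, we only have to invert a
$2\times2$ matrix on each line. The results are collected in Section 4.4.

\subsection{The contribution of the origin}

On line $i$, consider the matrix with entries $u_i^{(e)}$ and $v_i^{(e)}$ for
$e=0,1$. Its inverse has the entries
\[
\frac{(-1)^e\,v_i^{(1-e)}}{-\al\,t^{-\al-1}}\quad\text{for }u_i,\qquad\qquad
-\frac{(-1)^e\,u_i^{(1-e)}}{-\al\,t^{-\al-1}}\quad\text{for }v_i .
\]
The coefficient of $F_S$ in $\xi^0$ is therefore
\begin{equation}
\frac{(-1)^{|S|}\,t^{-\al-1}}{(-\al\,t^{-\al-1})^n}\sum_{J\subset E}(-1)^{|J|}
\prod_{i\notin J}v_i^{(1-e_i)}\prod_{i\in J}u_i^{(1-e_i)}
\int^t dt'\,t'^{\,\al+r}\prod_{i\notin J}u_i^{(\ka_i)}\prod_{i\in J}v_i^{(\ka_i)}.
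\label{xi0}
\end{equation}
Define the Taylor coefficients $A_J$ and $B_{J,S}$ by
\begin{equation}
\sum_pA_J(p)\,t^p=\prod_{i\notin J}U_{i,\ka_i}\prod_{i\in J}V_{i,\ka_i},\qquad
\sum_qB_{J,S}(q)\,t^q=\prod_{i\notin J}V_{i,1-e_i}\prod_{i\in J}U_{i,1-e_i}.
\label{AB}
\end{equation}
Integrating the term $p$ produces the denominator $r+1+p-\ka_J-(|J|-1)\al$. It is
nonzero for $|J|\neq1$ because $\al\notin\mathbb Q$, and for $|J|=1$ because of
(\ref{adm}).

In (\ref{xi0}) the term $(J,p,q)$ carries the power $t^{\,r-\ka_J+|J\cup S|+p+q}$.
So $\al$ cancels from the exponents, and $\xi^0$ is a Laurent series with weights
bounded below, as required. Selecting the power $t^{|S|/2}$ gives
(\ref{c0}) below.

\subsection{The contribution of infinity}

Put $y=\sqrt t$, and let $m_0$ be either square root of $K^2$. Hankel's expansion
of the Bessel functions \cite{DLMF} provides two formal solutions of
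(\ref{bessel}) on each line, labeled by a sign $\si_i$:
\begin{equation}
(\si_im_i)^\ka\,y^{-\al-\frac12-\ka}\,e^{2\si_im_iy}\,H_\ka(\si_im_iy),\qquad
H_\ka(z)=\sum_{p\ge0}\frac{(\frac12-\al-\ka)_p\,(\frac12+\al+\ka)_p}{p!\,(4z)^p}.
\label{hankel}
\end{equation}
By (\ref{bessel}) their Wronskian is a constant times $t^{-\al-1}$, and the leading
terms show that the constant is $-2m_i$. The inverse matrix thus has the entries
\begin{equation}
\tfrac12\,(\si_im_i)^{-e}\,y^{\al+\frac12+e}\,e^{-2\si_im_iy}\,
H_{1-e}(-\si_im_iy).\label{inv}
\end{equation}
Let
\begin{equation}
m_\si=\sum_{i\in E}\si_im_i,\qquad \beta=-\tfrac12(n-2)(D-1),
\end{equation}
and define
\begin{equation}
\sum_p\hat A_\si(p)\,y^{-p}=\prod_iH_{\ka_i}(\si_im_iy),\qquad
\sum_q\hat B_{\si,S}(q)\,y^{-q}=\prod_iH_{1-e_i}(-\si_im_iy).\label{ABhat}
\end{equation}
On the solution labeled by $\si$, the radial integrand becomes
\begin{equation}
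t^\al\varphi\,dt=2\prod_i(\si_im_i)^{\ka_i}\sum_p\hat A_\si(p)\;
y^{\beta+w-p}e^{2m_\si y}\,dy .\label{intinf}
\end{equation}
When it is multiplied by the inverse matrices (\ref{inv}), the term $p$ contributes
to $\varphi$ only at weights $\le w-p$. We may therefore discard all terms with
$p\ge w$. In particular, we may take $\xi^\infty=0$ if $w\le0$.

The remaining terms have the formal primitives
\begin{equation}
\int y^{g}e^{2m_\si y}dy=
\begin{cases}
\displaystyle e^{2m_\si y}\sum_{h\ge0}\frac{(-g)_h\,y^{g-h}}{(2m_\si)^{h+1}},
 & m_\si\ne0,\\[3mm]
\displaystyle \frac{y^{g+1}}{g+1}, & m_\si=0,
\end{cases}
\qquad g=\beta+w-p .
\end{equation}
Here $g+1\ne0$, because either $\beta\notin\mathbb Q$, or $n=2$ and $g\geq1$.

Multiply these primitives by $t^{-\al-1}$ and by (\ref{inv}), and sum over $\si$.
The result is a series with weights bounded above, and it solves
$\nabla\xi^\infty=\varphi$ at all positive weights. Any half-integer powers of $t$
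can be dropped, since $\nabla$ does not mix them with integer powers.

The term $(p,q,h)$ has weight $w-1-p-q-h$. If $m_\si=0$, the term $(p,q)$ has
weight $w-p-q$. Selecting weight zero gives (\ref{cinf}) and (\ref{Csig}) below.

\subsection{Poles in the dimension}

The individual terms of $c^0_S$ have many poles in $D$, including poles at $D=4$.
We now show that $c_S^0$ can have poles only in the set
\begin{equation}
{\cal P}=\Big\{\frac{2\rho}{j-1}\;:\;2\le j\le n,\ \ \rho\in\mathbb Z,\ \
2\rho<j\Big\}.\label{P}
\end{equation}
All elements of ${\cal P}$ are at most $1$. Taking $j=2$ shows that ${\cal P}$
contains $0,-2,-4,\dots$.

The $c_S^0$ are the components of $\varphi_{(0)}-\Theta\xi^0_{(-1)}$. So it is
enough to prove the claim for the finitely many coefficients $\xi^0_{\rho,S}$ of
negative weight. They are Laurent polynomials in the $m_i^2$, so we may take all
$m_i^2>0$, including $m_0^2$. We use induction on the weight, starting from the
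lowest.

The equation $\Lambda\xi^0_{(k)}=\varphi_{(k)}-\Theta\xi^0_{(k-1)}$ expresses
$\xi^0_{\rho,S}$ through lower weights, divided by $\rho-(|S|-1)D/2$. For
$|S|\ge2$ and $2\rho<|S|$, the zero of this factor lies in ${\cal P}$. For $|S|=1$
and $\rho\ne0$, it is a nonzero constant. Two cases remain.

{\bf The case $S=\emptyset$, $\rho<0$:} By construction $\xi^0[\emptyset]=O(t^r)$
with $r\geq0$, so the coefficient of $t^\rho$ in it vanishes. Since $u_i(0)=1$,
this condition expresses $\xi^0_{\rho,\emptyset}$ through coefficients of lower
weight and Taylor coefficients of $u_i$ and $u_i'$. The latter have poles only at
$D=0,-2,\dots$, which lie in ${\cal P}$.

{\bf The case $S=\{i\}$, $\rho=0$:} Write $\tau=\xi^0_{0,\{i\}}$. By construction
and (\ref{adm}), $t^{\al+1}\xi^0[\{i\}]=O(t)$. By (\ref{order}), the only term of
weight $\ge-1$ in this series that is not $O(t)$ is the one containing $\tau$, and
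it equals $-\al\tau+O(t)$. Hence $\al\tau$ is determined by the coefficients of
weight $\le-2$ and the Taylor coefficients of $U$ and $V$. Outside ${\cal P}$,
therefore, $\tau$ can have poles only at $\al=a$ with $a=0,1,2,\dots$.

To exclude these poles, let $Z(t,\al)$ be the part of $t^{\al+1}\xi^0$ of weight
$\le-2$. We evaluate it with the integral in (\ref{fdef}) on line $i$ (also when
$i=0$), and with $u_j$ on all other lines. It is a finite sum. For $t>0$ it is
holomorphic in the disc $|\al-a|\le\frac14$, by the induction hypothesis and
because that integral is entire in $\al$.

On the boundary circle we decompose line $i$ by (\ref{split}). The coefficient of
$\Gamma(\al)$ is $\al\tau+O(t)$, as we have just seen. The other part is
$O(t^{\al+1})$, because neither $\xi^0[\emptyset]$ nor any monomial of weight
$\ge-1$ contains a negative power of $t$. The series involved converge uniformly
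on the circle, so
\[
Z(t,\al)\longrightarrow\Gamma(\al+1)\,\tau\qquad(t\to0)
\]
uniformly there. For every $k\ge0$ we have $\oint(\al-a)^kZ\,d\al=0$, and the same
then holds for the limit. Thus $\tau$ has no pole at $a$, which completes the
induction.

\subsection{Summary of results}

{\bf Input:} Every tensor integral is a finite combination of radial integrals by
(\ref{tensor}), with the modification in Section 2.3 if $K^2=0$. For labels
satisfying (\ref{adm}),
\begin{equation}
\boxed{\;X(r;\ka)=\sum_{S\subset E,\ |S|\ {\rm even}}
\big(c^0_S-c^\infty_S\big)\,M_S\;}\label{main}
\end{equation}
We recall that $w=2r-\sum_i\ka_i$, $\Lambda_S=\frac12(|S|-(|S|-1)D)$,
$\beta=-\frac12(n-2)(D-1)$ and $m_\si=\sum_i\si_im_i$.

{\bf Contribution of the origin:}
\begin{equation}
c^0_S=\frac{\Lambda_S}{(-\al)^n}\sum_{J\subset E}(-1)^{|J|}
\sum_{p+q=d}\frac{A_J(p)\,B_{J,S}(q)}{r+1+p-\ka_J-(|J|-1)\al},\qquad
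d=\frac{|S|}2-r+\ka_J-|J\cup S| .\label{c0}
\end{equation}

{\bf Contribution of infinity:}
\begin{equation}
c^\infty_S=\frac{\Lambda_S}{2^{n-1}}\sum_{\si\in\{\pm1\}^E}C_{\si,S}
\prod_{i\in E}(\si_im_i)^{\ka_i-e_i},\label{cinf}
\end{equation}
\begin{equation}
C_{\si,S}=\begin{cases}
\displaystyle\sum_{p+q+h=w-1}
\frac{(p-w-\beta)_h\,\hat A_\si(p)\,\hat B_{\si,S}(q)}{(2m_\si)^{h+1}},
 & m_\si\ne0,\\[5mm]
\displaystyle\sum_{p+q=w,\ q\ge1}
\frac{\hat A_\si(p)\,\hat B_{\si,S}(q)}{\beta+q+1},
 & m_\si=0 .
\end{cases}\label{Csig}
\end{equation}
The indices $p,q,h$ are nonnegative and empty sums vanish. The numbers $A,B$ and
$\hat A,\hat B$ are the series coefficients (\ref{AB}) and (\ref{ABhat}). Because
of the sum over signs, $c^\infty_S$ depends only on the $m_i^2$.

{\bf Tadpole coefficients:} For $K^2\ne0$, put $c_S=c^0_S-c_S^\infty$ in
(\ref{minimal}). The coefficient of $T_i$ is
$c_{0i}+\frac12(c_{12}-c_{01}-c_{02})$.

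{\bf Denominators:} Suppose that $m_\si\ne0$ for all $\si$. Then $c^\infty_S$ is a
polynomial in $D$, with poles of order at most $w$ at $m_\si=0$. By Section 4.3,
the denominator of every reduction coefficient is a product of a kinematic factor
and linear factors $D-D_*$ with $D_*\in{\cal P}$. In particular, \emph{all
coefficients, including those of the tadpoles, are regular for
${\rm Re}\,D>1$.}

{\bf Unit powers:} If all $\nu_i=1$ and $K^2\ne0$, every term of (\ref{tensor}) has
$w\le0$ and $\ka_i\geq0$. Then $c_S^\infty=0$. The coefficients are polynomials in
the masses squared, their only kinematic denominator is a power of $K^2$, and the
statement about poles in $D$ holds on pseudo-thresholds as well.

\section{Discussion}

\subsection{Examples}

{\bf Raising the dimension at $L$ loops:} Take $r=1$ and all $\ka_i=1$, with
$n=L+2$. Then $I^{D+2}[1]=(-1)^NX/K^2$ and $d=\frac12|S|-1-|S\setminus J|$. Put
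$\pi_S=\prod_{i\notin S}m_i^2$.

We have $c_\emptyset=0$. For $|S|=2$, only $J\supset S$ and $p=q=0$ contribute, and
each such term has $A_JB_{J,S}=(-\al)^n\pi_S/(1+\al)^L$. Hence
\begin{equation}
c_S=\frac{\al\,\pi_S}{(1+\al)^L}\sum_{k=0}^L\binom Lk\frac{(-1)^k}{\al+k(1+\al)}
=\frac{2^L\,L!\;\pi_S}{\prod_{k=2}^{L+1}(kD-2)}\qquad(|S|=2).\label{allL}
\end{equation}
All the poles lie in ${\cal P}$, and the bound $D\le1$ is attained.

At one loop there are no other terms, and (\ref{minimal}) gives
\begin{equation}
I^{D+2}[1]=\frac{\Delta\,M_\emptyset+(K^2+m_2^2-m_1^2)\,T_1
+(K^2+m_1^2-m_2^2)\,T_2}{2(D-1)K^2},
\end{equation}
where $\Delta=(K^2-m_1^2-m_2^2)^2-4m_1^2m_2^2$. To compare with \cite{BF}, put
$D=4-2\epsilon$ and $u=4K^2\mu^2/\Delta$, where $\mu^2$ is the square of the
extra-dimensional loop momentum. Since $I[\mu^2]=-\epsilon I^{D+2}[1]$, the bubble
coefficient of $I[u]$ is $-\epsilon/(\frac32-\epsilon)$. This is the form factor
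$F^{(1)}_{2\to2}$ of \cite{BF}. The terms in $T_1$ and $T_2$ are the ones that the
cut does not see.

At two loops there is one more coefficient, that of $S=E$. The sets $J$ with three
or four elements contribute to it, and we find
\begin{equation}
I^{D+2}[1]=-\frac{2}{(D-1)(3D-2)K^2}
\Big[\Big(\sum_{i=0}^3m_i^2\Big)M_{0123}+2\sum_{|S|=2}\pi_SM_S\Big].
\end{equation}
Applying (\ref{rec}) twice gives the same result.

{\bf A doubled propagator at $L$ loops:} Take $r=0$, $\ka_1=-1$ and all other
$\ka_i=0$, so that $w=1$. Only $S=J=\emptyset$ contributes to (\ref{c0}). Off
threshold,
\begin{equation}
\frac{\partial M_\emptyset}{\partial m_1^2}=\frac{\al}{m_1^2}M_\emptyset
-\frac1{2^n}\sum_S\Lambda_SM_S\sum_\si
\frac{1}{m_\si\;\si_1m_1\prod_{i\in S}\si_im_i}.
\end{equation}
At one loop, inserting (\ref{rel}) makes the bubble coefficient equal to
$\frac12(D-3)\,\partial\ln\Delta/\partial m_1^2$. This agrees with the fact that
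the cut bubble is proportional to $\Delta^{(D-3)/2}$.

{\bf A threshold case:} Take $N=2$, $K^2=0$, $m_1=m_2=m$ and $\nu=(3,1)$. Then
$r=0$, $\ka=(-2,0)$ and $w=2$, and both lines of (\ref{Csig}) are needed. At this
point $\al M_{12}=-(\al+1)m^2M_\emptyset$. The contributions of the origin, of
$m_\si\ne0$ and of $m_\si=0$ are, in this order,
\[
2I^D_{3,1}[1]=\Big[\al(\al-1)-\frac{(\al+1)(6\al-5)}8
+\frac{(\al+1)(2\al+1)}{24}\Big]\frac{M_\emptyset}{m^4}
=\frac{(\al-1)(\al-2)}{3m^4}M_\emptyset .
\]
This is the correct value, since $I^D_{3,1}[1]$ is here a tadpole with its
propagator raised to the fourth power.

\subsection{Comparison with other methods}

The recurrences of \cite{Tar2,FL,CFZ} treat $N=3$, and one must run through them
up to the required rank. Equation (\ref{main}) gives any one coefficient directly,
for any $N$. The recursion of \cite{CF} is solved there by products of
$2^n\times2^n$ matrices. Those products require generic exponents, and they are
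singular in the present problem.

The idea of extracting a coefficient from local primitives comes from the residue
formula for intersection numbers \cite{CM,MM}. The simplifications here are that
there is a single integration variable at every loop order, that the local
solutions factorize over the lines, and that no intersection matrix has to be
inverted.

Bases in which the denominators separate into kinematic and $D$-dependent factors
\cite{SS,Uso}, or in which the coefficients are finite at $D=4$ \cite{CFST}, are
usually found by a search in each family. The pair integrals have both properties
at every loop order.

Our result covers integrands in which every propagator is cut. It is thus the
all-loop form of the bubble formulas of \cite{BF}, completed by the tadpoles and
the case $K^2=0$. We have not treated multi-loop integrands with additional uncut
propagators, which are the analogs of triangles and boxes. Their radial integrands
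are in general not products of Bessel functions.

\appendix
\section{Evaluation of the sums}

Formula (\ref{c0}) contains $2^n$ subsets $J$, but its denominator depends only on
$j=|J|$ and $k=p-\ka_J$. The subsets can therefore be summed at once. Let $G_{j,k}$
be the coefficient of $z^jx^ky^{|S|/2-r-k}$ in
\begin{equation}
\prod_{i\in E}\Big[y^{e_i}\,U_{i,\ka_i}(x)\,V_{i,1-e_i}(y)
-z\,x^{-\ka_i}\,y\;V_{i,\ka_i}(x)\,U_{i,1-e_i}(y)\Big].\label{prod}
\end{equation}
Choosing the second term on the lines of $J$ gives
$(-z)^{|J|}x^{p-\ka_J}y^{|J\cup S|+q}A_J(p)B_{J,S}(q)$. The condition on the power
of $y$ is then exactly $p+q=d$. Hence
\begin{equation}
c^0_S=\frac{\Lambda_S}{(-\al)^n}\sum_{j=0}^n\sum_k
\frac{G_{j,k}}{r+1+k-(j-1)\al}.
\end{equation}

Put $\delta=n+\sum_i|\ka_i|$. Since $d\le\delta$, the partial products of
(\ref{prod}) are needed only for powers of $x$ between $-\delta$ and $2\delta$, and
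for powers of $y$ up to $2\delta$. Each has $O(n\delta^2)$ coefficients, and
multiplying by the next factor takes $O(n\delta^4)$ operations. For given values of
the masses and of $D\notin\mathbb Q$, one coefficient $c_S^0$ thus costs
$O(n^2\delta^4)$ arithmetic operations. When $w\le0$ this is the whole coefficient.
By comparison, each weight of the recursion (\ref{rec}) has $2^{n-1}$ components.

\end{document}
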